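# THE DYNAMICAL CRITICAL EXPONENT OF A ONE-DIMENSIONAL COAGULATION-FRAGMENTATION PROCESS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the coagulation-fragmentation process of Bernardin and Toninelli, which is reversible for a homogeneous pinning model with tail exponent $\rho\in(0,1)$, at and near its critical point $\lambda=1$. We prove that it has a dynamical critical exponent $z$: at criticality, the relaxation and mixing times on an interval of length $L$ are $L^{z+o(1)}$. The exponent depends only on $\rho$. It is anomalous: the fluctuations of the number of fragments suggest $z=\rho$, but in fact $\rho<z<2\rho$. Off criticality, the relaxation time is comparable to that of a critical system whose size is the correlation length, and it diverges like $|\lambda-1|^{-z/\rho+o(1)}$ on both sides of the transition. The survival probability of the associated finite nearest particle system vanishes like $(\lambda-1)^{z/\rho-1+o(1)}$.

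## 1. Introduction

Reversible dynamics slow down near a continuous phase transition. According to the dynamic scaling hypothesis [10], a single exponent $z$ describes how. A critical system of size $L$ should relax in time $L^z$. Off criticality, $L$ should be replaced by the correlation length. Finally, $z$ should not depend on microscopic details. Testing the spectral gap on the order parameter gives a lower bound for $z$, called its conventional value. When the true exponent is larger, there is usually no candidate formula for it, and even its existence is a problem.

Bernardin and Toninelli [2] introduced a process on the partitions of an interval of length $L$, in which a fragment can split in two or merge with a neighbor. Its invariant measure is the homogeneous pinning model [8], with parameter $\lambda$ and tail exponent $\rho\in(0,1)$. They showed that the mixing time is polylogarithmic in $L$ for $\lambda<1$, and of order $L^\rho$ up to logarithms for $\lambda>1$. At the critical point they obtained
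$$cL^\rho\le T_{\rm rel}\le CL^{1+\rho},\qquad cL^\rho\le T_{\rm mix}\le CL^{2+\rho},$$
the lower bound being the conventional one. They also asked whether $T_{\rm rel}$ stays bounded when $\lambda>1$.

We prove the dynamic scaling hypothesis for this process, for every $\rho\in(0,1)$. The exponent $z$ exists, is universal, and controls the whole near-critical region. None of the bounds above has the correct exponent.

If the endpoints of the fragments are viewed as particles, the model is, up to bounded factors in the rates, one of Spitzer's reversible nearest particle systems [18], [12, Ch. VII]. Much is known about these under moment assumptions on the interparticle distance. Liggett [14] proved that the supercritical system on $\mathbb Z$ has a spectral gap, whose critical exponent is $2$ under a second moment assumption. Critical systems with finite moments are studied in [15, 16, 17], and extinction times on an interval in [3]. For the finite system, Griffeath and Liggett [9] bounded the survival probability between multiples of $\lambda-1$ and $1/|\log(\lambda-1)|$, and these bounds were refined in [13]. Here the interparticle distance has infinite mean. To our knowledge, the existence of an exponent was not known in this case for the relaxation time or for the survival probability.

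Three ideas come from earlier work. The first is to represent a renewal process with log-convex renewal sequence through independent variables. Liggett [14] used such a representation to prove a gap, and we use the random cutout form of it [7]. The second is the martingale obtained by revealing particles at random, which underlies the field dynamics [4, 5]. The third is to obtain an exponent from approximate multiplicativity of resistances, as on the Sierpiński carpet [1, 11].

## 2. The model

**2.1. The equilibrium measure.** Fix $\rho\in(0,1)$. Let $K$ be a probability on the positive integers such that
$$K(n)\sim C_Kn^{-1-\rho},\qquad K(n)=\int_{[0,1]}x^{n-1}\mu_0(dx)\tag{2.1}$$
for some $C_K>0$ and some positive measure $\mu_0$. This includes the kernel $K(n)\propto n^{-1-\rho}$ of [2] and the return law of the simple random walk. Put $\bar K(d)=\sum_{j\ge d}K(j)$. For a finite nonempty $w\subset\mathbb Z$, let $K(w)$ be the product of $K$ over the distances between consecutive points of $w$.

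A configuration is a set of particles $\eta\subset\{1,\dots,L-1\}$, and the sites $0$ and $L$ are walls. The equilibrium measure is
$$\pi(\eta)=\pi_L^\lambda(\eta)=\frac{\lambda^{|\eta|+1}K(\eta\cup\{0,L\})}{u_\lambda(L)},\qquad u_\lambda(n)=\sum_{k\ge0}\lambda^kK^{*k}(n).$$
We write $u=u_1$ and $\theta=|\lambda-1|$. The correlation length is $\xi=\theta^{-1/\rho}\in(0,\infty]$. For $\lambda\le1$, $\mathbf P^\lambda$ is the law of the positive points of the renewal process started at $0$ with (possibly defective) step law $\lambda K$.

Throughout, $\lambda$ ranges over a compact subset of $(0,\infty)$. Constants $c,C$, and those implicit in $\asymp$, depend on this set and on $K$. In statements that assume $\ell\le A\xi$ they also depend on $A$.

By [6, Theorems A and B], $K^{*k}(n)\sim kK(n)$ uniformly as $n/k^{1/\rho}\to\infty$, and
$$u(n)\sim\frac{\rho\sin(\pi\rho)}{\pi C_K}\,n^{\rho-1}.\tag{2.2}$$
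The local limit theorem gives $K^{*k}\le Ck^{-1/\rho}$. Combined with the first statement, this yields
$$K^{*k}(n)\le CkK(n)\quad\text{for all }k,n\ge1.\tag{2.3}$$

Set $\gamma=0$ if $\lambda\le1$. Otherwise define $\gamma$ by $\lambda\sum_nK(n)e^{-\gamma n}=1$. The next lemma is proved in Appendix A.

**Lemma 1.** *There is a positive measure $\mu_\lambda$ on $[0,1]\cup\{e^\gamma\}$ with $u_\lambda(n)=\int x^{n-1}\mu_\lambda(dx)$ for $n\ge1$. Moreover, for $n\geq 1$,*

- *if $\lambda\le1$, then $u_\lambda(n)\asymp n^{\rho-1}(1+n/\xi)^{-2\rho}$;*
- *if $\lambda>1$, then $\gamma\asymp1/\xi$ and $u_\lambda(n)\asymp e^{\gamma n}\min(n,\xi)^{\rho-1}$.*

**2.2. The dynamics.** As in [2], each site is resampled at rate $1$ from $\pi$ conditioned on the other sites. If the nearest particles or walls are at distances $l$ and $r$, the odds that the site is occupied are
$$b(l,r)=\lambda\,\frac{K(l)K(r)}{K(l+r)}\le C.$$

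The associated *finite system* is a Markov chain on the finite subsets of $\mathbb Z$. Particles die at rate $1$ and are born at rate $b(l,r)$, with $b(l,\infty)=b(\infty,l)=\lambda K(l)$. The empty set is absorbing. Let $\sigma(\lambda)$ be the probability that the finite system, started from one particle, survives forever.

**2.3. Relaxation and mixing time.** Let $T_{\rm rel}(L,\lambda)$ be the inverse spectral gap. Let $T_{\rm mix}(L,\lambda)\ge T_{\rm rel}(L,\lambda)$ be the first time at which the worst-case total variation distance from $\pi$ is at most $1/(2e)$. For a function of finite sets put
$$\Gamma f(\eta)=\sum_{x\in\eta}\big(f(\eta)-f(\eta\setminus\{x\})\big)^2,\qquad \mathcal E(f)=\pi(\Gamma f).$$
The death rates $1/(1+b)$ lie in $[c,1]$, so $T_{\rm rel}\asymp\sup_f{\rm Var}_\pi(f)/\mathcal E(f)$.

## 3. Results

**Theorem 1.** *For each $\rho\in(0,1)$ there is a number $z=z(\rho)$ with*
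$$\rho<z<2\rho$$
*such that, for every $K$ satisfying (2.1),*
$$\lim_{L\to\infty}\frac{\log T_{\rm rel}(L,1)}{\log L}=\lim_{L\to\infty}\frac{\log T_{\rm mix}(L,1)}{\log L}=z.$$

The second result describes the departure from the critical point.

**Theorem 2.** *Uniformly in $L\ge2$ and in $\lambda$ in a compact subset of $(0,\infty)$,*
$$T_{\rm rel}(L,\lambda)\asymp T_{\rm rel}\big(\min(L,\lceil\xi\rceil+1),1\big).$$
*Consequently $\sup_LT_{\rm rel}(L,\lambda)=|\lambda-1|^{-z/\rho+o(1)}$ as $\lambda\to1$ from either side. If $\lambda\le1$ or $L\le\xi$, then also $T_{\rm mix}(L,\lambda)\le C(\log L)^2\,T_{\rm rel}(L,\lambda)$.*

In particular the relaxation time is bounded for each fixed $\lambda>1$. This is the finite-volume counterpart of the gap in [14].

**Theorem 3.** *As $\lambda\downarrow1$, $\sigma(\lambda)=(\lambda-1)^{z/\rho-1+o(1)}$. The exponent $z(\rho)/\rho-1\in(0,1)$ is non-decreasing in $\rho$.*

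Thus neither bound of Griffeath and Liggett is sharp for these kernels. We do not identify $z$, and we do not remove the $o(1)$ terms.

**3.1. Heuristics and comments.** At criticality, the number $N$ of particles in the middle third of the system is of order $L^\rho$, and it changes by $\pm1$ at a rate of order $N$. This suggests the time scale $L^\rho$. However, $N=0$ with probability of order one, while the law of $N$ is roughly flat on $[1,L^\rho]$. So $N$ resembles the squared modulus of a planar random walk, and reaching $0$ costs an extra logarithm. The same effect slows down the small clusters of which a large cluster is made. The logarithms therefore compound over scales and produce a power.

The proofs revolve around the mean time $\tau(\ell)$ needed to empty a box of $\ell$ sites. Sections 4–6 compare all relaxation times with $\tau$, and Section 7 bounds its growth. Section 8 shows that $\tau(m\ell)/\tau(\ell)$ hardly depends on $\ell$ or $K$.

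The difficulty in that last step is that natural coarse-grained variables, such as the indicator that a box is occupied, have far too much energy. We coarse-grain instead with the slow modes of the small boxes. We know almost nothing about their form, but we show that they carry enough information to reconstruct every slow function at the larger scale.

## 4. Monotonicity and cutouts

By (2.1), $K$ is log-convex, so $b(l,r)$ is non-increasing in $l$ and $r$. As in [2, Section 4], the dynamics is therefore monotone, and the conditional law of $\eta\cap I$ is stochastically increasing in $\eta\setminus I$.

For an interval $I$ of $n$ sites let
$$\nu_I=\nu_n=1-\frac{u_\lambda(n)^2}{u_\lambda(n-1)u_\lambda(n+1)}.$$

**Lemma 2.** *We have $0\le\nu_n\le\min(1-c,\,Cn^{-2})$. If $\lambda>1$, $n\ge\max(2,\xi)$ and $k\geq0$, then $\nu_{n+k}\le Ce^{-\gamma k}\nu_n$. If each interval $I\subset\{1,\dots,L-1\}$ is cut independently with probability $\nu_I$, then the set of sites in no cut interval has law $\pi$.*

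*Proof.* Clearly $\nu_1\ge0$, and Lemma 1 gives $\nu_n\le1-c$. For $n\ge2$,
$$\Delta_n:=u_\lambda(n-1)u_\lambda(n+1)-u_\lambda(n)^2=\tfrac12\iint(xy)^{n-2}(x-y)^2\,d\mu_\lambda\,d\mu_\lambda\ge0.$$
Bounding a variance by a second moment gives
$$\Delta_n\le u_\lambda(n-1)\int x^{n-2}(e^\gamma-x)^2d\mu_\lambda.$$
For $n\ge4$, use $x^j(e^\gamma-x)^2\le Cj^{-2}e^{\gamma j}$ with $j=\lfloor n/2\rfloor-1$. Lemma 1 then gives $\nu_n\le Cn^{-2}$. Since $xy\le e^\gamma$ off the diagonal, $\Delta_{n+k}\le e^{\gamma k}\Delta_n$, and Lemma 1 gives the second bound.

Finally, $\prod_{j=1}^{n-1}(1-\nu_j)^{n-j}=u_\lambda(1)^n/u_\lambda(n)$. Hence a set $w$ avoids all cuts with probability $u_\lambda(L)^{-1}\prod_gu_\lambda(g)$, where $g$ runs over the gap lengths of $w\cup\{0,L\}$. This equals $\pi(w\subset\eta)$. ∎

Define $D_If(\eta)=f(\eta)-f(\eta\setminus I)$ and
$$\mathcal S_r(f)=\sum_{|I|\le r}\nu_I\,\pi[(D_If)^2],\qquad \mathcal D_r(f)=r^{-2}\sum_{|I|\le r}\pi[(D_If)^2].$$
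The Efron–Stein inequality and Lemma 2 give
$$\mathbb E\,{\rm Var}(f\mid\text{cuts longer than }r)\le\mathcal S_r(f)\le C\sum_{2^k<2r}\mathcal D_{2^k}(f).\tag{4.1}$$
In particular ${\rm Var}_\pi(f)\le\mathcal S_L(f)$.

**Lemma 3.** *If the intervals of a family $\mathcal F$ have a common point and $h\ge0$, then*
$$\sum_{I\in\mathcal F}\nu_I\,\pi[h(\eta\setminus I)]\le\Big(2+\sum_{I\in\mathcal F}\nu_I\Big)\pi(h).$$

*Proof.* The left side equals $\mathbb E[h(\eta)\,\#\{I\in\mathcal F\text{ cut}\}]$. All but at most two of the cut intervals in $\mathcal F$ are covered by other cuts. The event that $I$ is covered by other cuts is independent of whether $I$ is cut, and on this event $\eta$ does not depend on whether $I$ is cut. So the covered intervals contribute at most $\sum\nu_I\,\pi(h)$. ∎

## 5. The emptying time

**5.1. The law of a box.** Let $B=\{p+1,\dots,p'-1\}$ have $\ell$ sites. For a nonempty $w\subset B$, write $X=\min w$ and $Y=\max w$, and set
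$$\beta^\lambda(w)=\ell^{\rho-1}\lambda^{|w|}\bar K(X-p)\,K(w)\,\bar K(p'-Y),\qquad\beta=\beta^1.$$
By Lemma 1, the total mass $\beta^\lambda(1)$ is of order one if $\ell\le A\xi$. Let $\hat B$ be the interval of $3\ell$ sites concentric with $B$. The next lemma is proved in Appendix A.

**Lemma 4.** *Let $\ell\le A\xi$. The following hold uniformly in nonempty $w\subset B$.*

(i) *If $\hat B\subset\{1,\dots,L-1\}$, then $\pi(\eta\cap B=w\mid\eta\setminus\hat B)\asymp\kappa\,\beta^\lambda(w)$, where $\kappa\le C$ depends on $\eta\setminus\hat B$ but not on $w$.*

(ii) *If $\hat B=\{1,\dots,L-1\}$, then $\kappa\asymp1$ and $\pi(\eta\cap B=\emptyset)\ge c$.*

(iii) *If $\lambda\le1$ and $\ell\le p\le5\ell$, then $\mathbf P^\lambda(\eta\cap B=w)\asymp\beta^\lambda(w)$.*

Taking suprema over nonzero functions on the subsets of $B$ with $f(\emptyset)=0$, define
$$\tau(\ell)=\sup_f\frac{\beta(f)^2}{\beta(\Gamma f)},\qquad\tau_2(\ell,\lambda)=\sup_f\frac{\beta^\lambda(f^2)}{\beta^\lambda(\Gamma f)}.$$
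For real $x>0$ we put $\tau(x)=\tau(\lceil x\rceil)$.

The identity $\bar K(d)=\bar K(d+1)+K(d)$ shows that the measures $\ell^{1-\rho}\beta$ are consistent, on nonempty sets, under restriction to a smaller box. Testing $\tau(n)$ on a sum of $\lfloor n/\ell\rfloor$ disjoint translates of one function therefore gives
$$\tau(n)\ge\tfrac12(n/\ell)^\rho\,\tau(\ell)\quad\text{for integers }n\ge\ell.\tag{5.1}$$

The number $1/\tau_2(\ell,\lambda)$ is the principal eigenvalue of the chain with death rates $1$ and birth rates $\beta^\lambda(w\cup\{x\})/\beta^\lambda(w)$, killed at $\emptyset$. For $X<x<Y$ the birth rate is $b(l,r)$. For $x<X$ it is
$$\lambda\bar K(x-p)\Big/\sum_{a\le p}\frac{K(X-a)}{K(X-x)}.$$
This is non-increasing in $X$, and it is an average of $b(x-a,X-x)$ over $a\le p$. The case $x>Y$ is symmetric. So the birth rates increase with $w$ and with $\lambda$. It follows that $\tau_2(\ell,\lambda)$ is non-decreasing in $\lambda$, and that its positive maximizer is an increasing function.

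**5.2. Emptying an interval inside a large system.**

**Lemma 5.** *For every integer $r\ge1$, $\ \mathcal D_r(f)\le C\max_{\ell\le3r}\tau_2(\ell,\lambda)\,\mathcal E(f)$.*

*Proof.* Write $\eta=\omega\cup w$ with $w=\eta\cap I\neq\emptyset$, and let $(a,b)$ be the gap of $\omega\cup\{0,L\}$ that contains $I$. With $W(w)=\lambda^{|w|}K(w)$,
$$\pi(\omega\cup w)=\frac{\pi(\omega)}{K(b-a)}\,K(X-a)W(w)K(b-Y).$$
Count the intervals $I$ with $w\subset I\subset(a,b)$, and let $n(w)=\min(r,X-a)\min(r,b-Y)$. At most $n(w)\mathbf 1_{Y-X<r}$ of them have $|I|\le r$. At least $n(w)\mathbf 1_{Y-X<3r}$ of them have $|I|\le5r$.

Fix $\omega$ and $(a,b)$. Put $h(w)=f(\omega\cup w)-f(\omega)$, $k(d)=K(d)\min(1,d/r)$ and $T=\max_{\ell\le3r}\tau_2(\ell,\lambda)$. We claim that, summing over nonempty $w\subset(a,b)$,
$$\sum_{Y-X<r}k(X-a)W(w)k(b-Y)\,h(w)^2\le CT\sum_{Y-X<3r}k(X-a)W(w)k(b-Y)\,\Gamma h(w).\tag{5.2}$$
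Granting this, multiply by $\pi(\omega)/K(b-a)$ and sum over $\omega$ and $(a,b)$. This gives
$$\mathcal D_r(f)\le CTr^{-2}\sum_{|I|\le5r}\pi\Big[\sum_{x\in\eta\cap I}\big(f(\eta)-f(\eta\setminus\{x\})\big)^2\Big]\le CT\mathcal E(f).$$

To prove (5.2), let $v(0)=1/r$ and $v(j)=r^{\rho-1}(j+r)^{-1-\rho}$ for $j\ge1$. Both for $R=r$ and for $R=3r$,
$$\sum_{j\ge0,\ 1\le d-j\le R}v(j)\bar K(d-j)\asymp\frac{d^{-\rho}}{d+r}\asymp k(d).\tag{5.3}$$
Indeed, the term $j=0$ is of this order when $d\le R$. The other terms sum to $O((d+r)^{-1-\rho})$, and to at least $cd^{-1-\rho}$ when $d>R$.

For each box $(p,p')\subset(a,b)$ with at most $3r$ sites, the definition of $\tau_2$ gives
$$\sum_{w\subset(p,p')}\bar K(X-p)W(w)\bar K(p'-Y)\,\big[h(w)^2-T\,\Gamma h(w)\big]\le0.$$
Sum these inequalities with weights $v(p-a)v(b-p')$. Apply (5.3) with $R=r$ to the terms $h^2$, and with $R=3r$ to the terms $\Gamma h$. This gives (5.2). ∎

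**5.3. Bounded slow functions.**

**Proposition 1.** *Fix $A\ge1$.*

(i) *If $\lambda\le1$ or $\ell\le A\xi$, then $\tau_2(\ell,\lambda)\le C\tau(\ell)$. If $\ell\le A\xi$, then $\tau_2(\ell,\lambda)\ge c\tau(\ell)$.*

(ii) *For each $\ell$ there is a function $\phi=\phi_\ell$ on the subsets of a box of $\ell$ sites with*
$$0\le\phi\le1,\qquad\phi(\emptyset)=0,\qquad\beta(\phi)\ge c,\qquad\beta(\Gamma\phi)\le C/\tau(\ell).$$

*Proof.* Let $\lambda_\ell=1+(A/\ell)^\rho$ and $T(\ell)=\tau_2(\ell,\lambda_\ell)$. By monotonicity in $\lambda$, the upper bound in (i) follows from $T(\ell)\le C_*\tau(\ell)$. We prove this by induction. We will choose $M\ge7$ and then $C_*$, large enough to cover all $\ell\le M$.

Let $\ell>M$, and suppose that the bound holds below $\ell$ but fails at $\ell$. Put $\lambda=\lambda_\ell$ and $r=\lfloor\ell/M\rfloor$. Let $f$ be the increasing positive maximizer for $T(\ell)$, viewed as a function of the middle third of the system of length $3\ell+1$. By Lemma 4, $\mathcal E(f)\le C\pi(f^2)/T(\ell)$. By (4.1), Lemma 5, the induction hypothesis and (5.1),
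$$\mathcal S_r(f)\le CC_*M^{-\rho}\tau(\ell)\,\mathcal E(f)\le CM^{-\rho}\pi(f^2).$$
Choose $M$ so that the last expression is at most $\pi(f^2)/2$.

Let $\bar f$ be the conditional expectation of $f$ given the cuts longer than $r$. There is no such cut with probability at least $e^{-CM}$. Since $f$ is increasing, $\bar f\le e^{CM}\pi(f)$. Then (4.1) gives $\pi(f^2)\le2e^{CM}\pi(f)^2$.

Normalize $\beta^\lambda(f^2)=1$, so that $\beta^\lambda(f)\ge c(M)$. Hölder's inequality gives
$$\beta^\lambda(f)^3\le\beta(f)\,\beta^\lambda(f^2)\,\beta^{\lambda^2}(1)\le C\beta(f).$$
Also $\beta(\Gamma f)\le\beta^\lambda(\Gamma f)=1/T(\ell)$. Hence $\tau(\ell)\ge c'(M)T(\ell)$, which is a contradiction if $C_*>1/c'(M)$.

For (ii), take a maximizer $f\ge0$ for $\tau(\ell)$ with $\beta(f)=1$. The upper bound just proved gives $\beta(f^2)\le C$. Then $\phi=\min(1,f/(2C))$ has the required properties.

It remains to prove the lower bound in (i). For $\lambda\le1$ and $\ell\le A\xi$,
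$$\beta^\lambda(\phi^2)\ge\beta(\phi)^2/\beta^{1/\lambda}(1)\ge c,\qquad\beta^\lambda(\Gamma\phi)\le\beta(\Gamma\phi).\tag{5.4}$$
This proves it for $\lambda\le1$, and monotonicity in $\lambda$ gives the rest. ∎

We record two consequences. If $\lambda\le1$ or $r\le A\xi$, then (4.1), (5.1), Lemma 5 and Proposition 1 give
$$\mathcal S_r(f)+\mathcal D_r(f)\le C\tau(6r)\,\mathcal E(f).\tag{5.5}$$
If $\lambda=1$, $\phi$ stands for $\phi_\ell(\eta\cap B)$, and $\Psi\ge0$ is a function of $\eta\setminus\hat B$, then Lemma 4(i) gives
$$\pi(\Psi\,\Gamma\phi)\le\frac C{\tau(\ell)}\,\pi(\Psi\phi).\tag{5.6}$$

## 6. The relaxation time in the three regimes

**Proposition 2.** $\ c\,\tau\big(c\min(L,\xi)\big)\le T_{\rm rel}(L,\lambda)\le C\,\tau\big(C\min(L,\xi)\big)$.

**6.1. The lower bound and the critical window.** Let $\ell=\lfloor\min(L-1,\xi)/3\rfloor$. Since $T_{\rm rel}\ge1$, we may assume $\ell\ge1$. Let $f$ be the maximizer for $\tau_2(\ell,\lambda)$ on $B=\{\ell+1,\dots,2\ell\}$. Lemma 4(i) and Proposition 1 give $\pi(f^2)\ge c\tau(\ell)\mathcal E(f)$. By monotonicity and Lemma 4(ii), $f$ vanishes with probability at least $c$. So ${\rm Var}(f)\ge c\pi(f^2)$, which proves the lower bound.

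If $L\le A\xi$, the upper bound follows from ${\rm Var}(f)\le\mathcal S_L(f)$ and (5.5). Otherwise, it suffices to bound ${\rm Var}(f)$ by $C(\mathcal S_{Cr}(f)+\mathcal D_{Cr}(f))$ for some $r\asymp\xi$.

**6.2. Localized phase.** Let $\lambda>1$. By Lemma 2 we can choose an integer $r\asymp\xi$ such that $\nu_{n+k}\le\nu_n/4$ for all $n,k\ge r$. Let $\mathcal T=\mathcal S_L(f)-\mathcal S_{4r}(f)$.

Given $I=[s,t]$ with $|I|>4r$, choose $k$ uniformly in $[r,2r)$ and $s'$ uniformly in $(t-3r,t-2r]$. Put $I'=[s,t-k]$ and $J=[s',t]$. Then $I=I'\cup J$ and $\nu_I\le\nu_{I'}/4$, and
$$D_If(\eta)=D_{I'}f(\eta)+(D_Jf)(\eta\setminus I').$$
Squaring, averaging and summing over $I$, we get
$$\mathcal T\le\tfrac12\big(\mathcal T+\mathcal S_{4r}(f)\big)+\frac1{2r^2}\sum_{|J|\le3r}\ \sum_{I'\in\mathcal F_J}\nu_{I'}\,\pi\big[(D_Jf)^2(\eta\setminus I')\big].$$
Here, for $J$ ending at $t$, the family $\mathcal F_J$ consists of the intervals that start at or before $t-4r$ and end in $(t-2r,t-r]$. They have a common point and total weight at most $C$. By Lemma 3 the last term is at most $C\mathcal D_{3r}(f)$. Thus ${\rm Var}(f)\le2\mathcal S_{4r}(f)+C\mathcal D_{3r}(f)$.

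**6.3. Delocalized phase.** Let $\lambda<1$, $r=\lceil\xi\rceil$ and $L>10r$. Split $\{1,\dots,L-1\}$ into consecutive cells $\Lambda_1,\dots,\Lambda_k$, each with between $r$ and $2r$ sites. Choose $t_j\in\Lambda_j$ independently and uniformly, write $E$ for the average over these points, and set $I_j=[t_1,t_j]$.

*Step 1: a density bound.* For $j\ge3$ and $h\ge0$ not depending on $t_1,t_j$,
$$E\,\pi[h(\eta\setminus I_j)]\le C\pi(h).\tag{6.1}$$
Indeed, the law of $\eta\setminus I_j$ has a density with respect to $\pi$. At a configuration in which $I_j$ lies in the gap $(a,b)$, this density equals
$$1+\lambda\sum_{t_1\le X\le Y\le t_j}\frac{K(X-a)u_\lambda(Y-X)K(b-Y)}{K(b-a)}\le C\Big(1+\frac{\bar K(t_1-a)}\theta\Big)\Big(1+\frac{\bar K(b-t_j)}\theta\Big).$$
To get the inequality, note that one of the three distances is at least $(b-a)/3$, and use $\sum_n u_\lambda(n)=1/\theta$ and $u_\lambda\le C\theta^{-2}K$. The gap $(a,b)$ must contain $\Lambda_2$, so it does not depend on $t_1,t_j$. Averaging over these two points gives (6.1), because $r^{-\rho}\le\theta$.

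*Step 2: few cells are occupied.* Let $O_j$ be the number of cells that meet $\eta\cap I_j$. We claim that
$$\pi[O_j^2\mid\eta\setminus I_j]\le C.\tag{6.2}$$
By monotonicity we may put walls next to $I_j$. Between two walls at any distance $n$, the mean number of particles is
$$\sum_{0<x<n}u_\lambda(x)u_\lambda(n-x)/u_\lambda(n)\le C/\theta.$$
Suppose the first particle $X$ of a cell is more than $r$ away from the right wall. Since $u_\lambda$ is non-increasing, the conditional mean number of particles in $[X,X+r]$ is at least $\sum_{i\le r}u_\lambda(i)\ge c/\theta$. So the mean number of occupied cells between any two walls is bounded. The Markov property at the first particle of each cell then bounds the second moment.

*Step 3: emptying the bulk.* With $J_j=[t_{j-1},t_{j+1}]$,
$$D_{I_k}f=D_{I_3}f+\sum_{j=3}^{k-1}(D_{J_j}f)(\eta\setminus I_j).$$
The $j$-th term vanishes unless $\eta$ meets $(t_j,t_{j+1}]$. So at the $n$-th nonzero term we have $O_j\ge(n-1)/2$. By Cauchy–Schwarz, the square of the sum is at most $C\sum_j(1+O_j)^2(D_{J_j}f)^2(\eta\setminus I_j)$. As $J_j$ is independent of $(t_1,t_j)$, (6.2) and (6.1) give
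$$\mathcal B:=E\,\pi[(D_{I_k}f)^2]\le C\mathcal D_{6r}(f).$$

*Step 4: the boundary layers.* Let $g(\eta)=f(\eta\setminus I_k)$. Then ${\rm Var}(f)\le2\mathcal B+2E\,\mathcal S_L(g)$. By (6.1), $E\,\mathcal S_{2r}(g)\le C\mathcal S_{2r}(f)$.

Now let $|I|>2r$. If $I\subset I_k$, then $D_Ig=0$. Otherwise $I\cup I_k$ is an interval with endpoints in $\Lambda_1$ and $\Lambda_k$, and $D_Ig=D_{I\cup I_k}f-D_{I_k}f$. These $I$ have total $\nu$-weight at most $C$. Under $\nu\otimes E$, each possible value of $I\cup I_k$ has weight at most $Cr^{-2}$. So they contribute at most $C\mathcal B$. This completes the proof of Proposition 2. ∎

For $\lambda<1$, Lemma 1 implies $u_\lambda(L-x)/u_\lambda(L)\to1$, so $\pi_L^\lambda$ converges locally to $\mathbf P^\lambda$. Therefore
$${\rm Var}_{\mathbf P^\lambda}(f)\le C\tau(C\xi)\,\mathbf E^\lambda\Gamma f.\tag{6.3}$$
This holds first for local $f$, and then for all bounded $f$ by dominated convergence.

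## 7. The critical point: bounds on the exponent

**Proposition 3.** *There is $\delta>0$ such that, for all $n\ge\ell\ge1$,*
$$c\,(n/\ell)^{\rho+\delta}\le\frac{\tau(n)}{\tau(\ell)}\le C\,(n/\ell)^{2\rho-\delta}.$$

By (5.1) and iteration, it suffices to find one integer $m>1$ with $\tau(m\ell)\ge2m^\rho\tau(\ell)$ for all large $\ell$, and another with $\tau(m\ell)\le\frac12m^{2\rho}\tau(\ell)$ for all large $\ell$.

**7.1. Exploration in rounds.** Tile $\mathbb Z$ by the blocks $\hat B_i=\{3i\ell+1,\dots,3(i+1)\ell\}$, with middle thirds $B_i$. Write $\phi^i=\phi_\ell(\eta\cap B_i)$.

We explore the renewal process $\mathbf P^1$ from one of its points $x_0$. If $x_t\in\hat B_i$, let $x_{t+1}$ be the first point beyond $\hat B_{i+1}$. *Round $t$* consists of the points in $[x_t,x_{t+1})$, and it *tests* the box $B_{i+1}$. A round meets at most two blocks. Given the past:

- **(R1)** The trace on the tested box has law comparable to $\beta$ on nonempty sets, by Lemma 4(iii).
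- **(R2)** The number of points in the round is dominated by a geometric variable of mean $C\ell^\rho$, since a step longer than $6\ell$ ends the round. It is at least $c\ell^\rho$ with probability at least $1/2$.
- **(R3)** The probability that $x_{t+1}-x_t>y$ is at most $C(\ell/y)^\rho$. For $y\geq12\ell$ this follows from the bound $\sum_{g\le6\ell}u(g)\bar K(y-6\ell)$.

These estimates also apply to the pinned measure, because
$$\text{the law of }\eta\cap[1,3L/4]\text{ under }\pi_L^1\text{ is at most }C\text{ times its law under }\mathbf P^1.\tag{7.1}$$
Indeed, the density is the conditional mean of $u(L-t)/u(L)$, where $t$ is the first point beyond $3L/4$ and $u=0$ on negative integers. It is bounded by (2.2), treating $t\le7L/8$ and $t>7L/8$ separately.

**7.2. The lower bound.** Take $n=3m\ell$, $L=3n+1$, $\lambda=1$ and $B=\{n+1,\dots,2n\}$. Let $S=\sum_{B_i\subset B}\phi^i\le m$. We claim that
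$$\pi(\eta\cap B\ne\emptyset,\ S\le k)\le Ckm^{-\rho},\qquad k\ge1.\tag{7.2}$$
By (7.1) we may work under $\mathbf P^1$. The first point in $B$ equals $x$ with probability at most $Cn^{\rho-1}(x-n)^{-\rho}$.

From $x$, run rounds until the values of $\phi^i$ on the tested boxes add up to more than $k$. By (R1) this takes at most $Ck$ rounds on average. If $S\le k$, these rounds cover a distance of at least $d=2n+1-x$. By (R3) and Wald's inequality, the sum over them of $\min(x_{t+1}-x_t,d)$ has mean at most $Ck\ell^\rho d^{1-\rho}$. So the conditional probability that $S\le k$ is at most $Ck(\ell/d)^\rho$. Summing over $x$ proves (7.2).

Let $f=\log(1+S)$. By (7.2) with $k=m^{\rho/2}$ and Lemma 4(ii), $\pi(f)\ge c\log m$ for large $m$. By (5.6), and then (7.2) for dyadic values of $k$,
$$\mathcal E(f)\le\sum_i\pi\Big[\frac{\Gamma\phi^i}{(1+S-\phi^i)^2}\Big]\le\frac C{\tau(\ell)}\,\pi\Big[\frac S{(1+S)^2}\Big]\le\frac{C\log m}{m^\rho\,\tau(\ell)}.$$
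Lemma 4(ii) now gives $\tau(3m\ell)\ge c\,m^\rho\log m\;\tau(\ell)$. Taking $m$ large proves the lower bound in Proposition 3.

**7.3. The upper bound.** We need two lemmas. The first is used again in Section 8.

**Lemma 6.** *Let $\psi^i=\psi^i(\eta)\in[0,1]$ satisfy $\mathbb E\sum_i\psi^i<\infty$. Let $U_i$ be independent uniform variables, independent of $\eta$, and put $\zeta^q=\{i:U_i\le q\psi^i\}$. For bounded $f$, define $G_q$ by $G_q(\zeta^q)=\mathbb E[f(\eta)\mid\zeta^q]$. If $0<q_0\le1/4$, there is $q\in[q_0,2q_0]$ with*
$$\mathbb E\,\Gamma G_q(\zeta^q)\le2\,\mathbb E\,{\rm Var}(f\mid\zeta^{q_0}).$$

*Proof.* Given $\eta$ and $\zeta^q$, the entry times $U_i/\psi^i$ of the elements of $\zeta^q$ are independent and uniform on $[0,q]$. Hence $G_q(\zeta^q)$ is a bounded martingale in $q$. The mean sum of its squared jumps in $[q_0,2q_0]$ is $\int_{q_0}^{2q_0}\mathbb E\,\Gamma G_q(\zeta^q)\,dq/q$. This is at most the mean square increment of the martingale, hence at most $\mathbb E\,{\rm Var}(f\mid\zeta^{q_0})$. Finally, $1/\log2<2$. ∎

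The second lemma is proved in Appendix B. Removing particles only from the right end would give it with $N=1$. The gain comes from also removing them next to large interior gaps, on $N$ different scales.

**Lemma 7.** *Let $\tilde K$ be a law on the positive integers with $\tilde K^{*s}\le C_0s\tilde K$ for all $s\ge1$. Let $\omega_j$ consist of the first $j$ positive points of a renewal process with step law $\tilde K$. For bounded $G$, put $a_j=\mathbb EG(\omega_j)$ and $e_j=\mathbb E\Gamma G(\omega_j)$. Then, for all $n,N\ge1$,*
$$(a_n-a_0)^2\le\Big(\frac{Cn}N+C_N\Big)\sum_{j\le n}e_j,$$
*where $C$ depends only on $C_0$, and $C_N$ only on $C_0$ and $N$.*

Let $n=m\ell$ and $q_0=(C_1/\ell)^\rho$. We choose the constant $C_1\geq1$ so that Proposition 2 and (6.3) give Poincaré constants at most $C\tau(\ell)$ whenever $1/4\le\lambda\le1-q_0$. We take $\ell$ large enough that $q_0\le1/4$.

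Sample $\eta$ from $\mathbf P^{\lambda_0}$ with $\lambda_0=1-n^{-\rho}$, and let $f=\phi_n(\eta\cap\{n+1,\dots,2n\})$. By Lemma 4(iii) and (5.4), $\mathbb Ef\ge c$ and $\mathbb E\Gamma f\le C/\tau(n)$.

Apply Lemma 6 with $\psi^x=\mathbf 1_{x\in\eta}$, so that $\zeta^q$ marks each particle with probability $q$. Put $\lambda'=\lambda_0(1-q)$ and $\theta'=1-\lambda'$. Given the marks, the configurations in the gaps between them are independent pinning models with parameter $\lambda'$. The part after the last mark is independent of these and has law $\mathbf P^{\lambda'}$, shifted. Tensorizing the Poincaré inequality at $q=q_0$, we obtain $q\in[q_0,2q_0]$ such that $G=G_q$ satisfies
$$\mathbb E\,\Gamma G(\zeta^q)\le C\tau(\ell)/\tau(n).$$

The number of marks is geometric, with mean of order $m^\rho$. Given this number, their spacings are independent with law $\tilde K=\theta'u_{\lambda'}/\lambda'$. By Lemma 1, $\tilde K\asymp\min(\theta'u,K/\theta')$. On the other hand,
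$$\tilde K^{*s}\le\sum_{j\ge1}\tilde K^{*j}=\theta'u,\qquad\tilde K^{*s}\le CsK/\theta'.$$
The second bound follows from (2.3), since $\tilde K^{*s}$ is a mixture of convolution powers of $K$ with mean order $s/\theta'$. So Lemma 7 applies, with $C_0$ independent of $\ell$ and $m$.

We have
$$a_0\le\mathbf P^{\lambda'}(\eta\not\subset[1,n])=\theta'\sum_{x>n}u_{\lambda'}(x)\le Cm^{-\rho},$$
whereas $\mathbb EG\ge c$. So, for large $m$, some $j\le Cm^\rho$ has $a_j-a_0\ge c$. The number of marks takes each value up to $j$ with probability at least $cm^{-\rho}$. Lemma 7 gives
$$c\le\Big(\frac{Cm^\rho}N+C_N\Big)\,m^\rho\,\frac{\tau(\ell)}{\tau(m\ell)}.$$
Taking first $N$ and then $m$ large yields $\tau(m\ell)\le\frac12m^{2\rho}\tau(\ell)$. This proves Proposition 3. ∎

Propositions 2 and 3 together give
$$T_{\rm rel}(L,\lambda)\asymp\tau(\min(L,\xi)),\tag{7.3}$$
and hence the first statement of Theorem 2.

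## 8. The critical point: existence and universality of the exponent

In this section $\lambda=1$. Let $K$ and $K'$ both satisfy (2.1) with the same $\rho$. Primes refer to $K'$.

**Proposition 4.** *There are $C$ and $m_0$ such that, for every integer $m\ge m_0$ and all $\ell,\ell'\ge\ell_0(m)$,*
$$\frac{\tau(m\ell)}{\tau(\ell)}\ge(\log m)^{-C}\,\frac{\tau'(m\ell')}{\tau'(\ell')}.$$

We take $L=3m\ell+1$, so that the system consists of the blocks $\hat B_0,\dots,\hat B_{m-1}$. Given a function $\psi$ on the subsets of a box, with $0\le\psi\le1$ and $\psi(\emptyset)=0$, we define $\zeta^q\subset\{0,\dots,m-1\}$ as in Lemma 6, using $\psi^i=\psi(\eta\cap B_i)$.

**8.1. Reconstruction from coarse-grained data.**

**Lemma 8.** *Let $c_0>0$. There are $C$ and $m_0$ such that, for all $m\ge m_0$, all $\ell$, every $\psi$ with $\beta(\psi)\ge c_0$, and every $f$ with values in $[0,1]$,*
$$\mathbb E\,{\rm Var}(f\mid\zeta^{1/4})\le(\log m)^C\,\tau(\ell)\,\mathcal E(f)+m^{-5}.$$

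*Proof. Step 1: localization.* Condition on $\zeta=\zeta^{1/4}=\{i_1<\dots<i_k\}$, and call the boxes $B_{i_j}$ *selected*. The conditional law of $\eta$ is proportional to
$$\pi(\eta)\prod_{i\in\zeta}\psi^i\prod_{i\notin\zeta}(1-\psi^i/4).$$
Each $w_j=\eta\cap B_{i_j}$ is nonempty. So, given $w_j$, the configurations on its two sides are independent, and $(w_j)$ is a Markov chain. By Lemma 4(i), the law of $w_j$ given $\eta\setminus\hat B_{i_j}$ is at least $c\,\psi\beta/\beta(\psi)$. Hence this chain forgets its state in $d$ steps, up to an error $(1-c)^d$ in total variation. Take $d=\lceil C\log m\rceil$.

Let $\mathcal F_j$ be generated by $\eta$ up to the right end of $B_{i_j}$. Let $\mathcal F_0$ be trivial and let $\mathcal F_{k+1}$ be generated by all of $\eta$. For $1\le j\le k+1$, let $J_j$ be the interval strictly between $B_{i_{j-1}}$ and $B_{i_{j+d}}$, where a missing box is replaced by the corresponding wall. Put $h_j=\mathbb E[f\mid\zeta,\eta\setminus J_j]$.

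Then $\mathbb E[f-h_j\mid\mathcal F_{j-1}]=0$. Moreover, $h_j$ depends only on $\mathcal F_{j-1}$ and on the configuration from $B_{i_{j+d}}$ onward. So $\mathbb E[h_j\mid\mathcal F_j]$ and $\mathbb E[h_j\mid\mathcal F_{j-1}]$ differ by at most $(1-c)^d$. Summing the squared increments of the martingale $\mathbb E[f\mid\mathcal F_j]$ and averaging over $\zeta$, we find
$$\mathbb E\,{\rm Var}(f\mid\zeta)\le2\,\mathbb E\sum_j(f-h_j)^2+m^{-6}.\tag{8.1}$$

*Step 2: comparison with a delocalized system.* Using new independent coins, mark each particle with probability $\epsilon=\ell^{-\rho}(\log m)^{-4}$. Let $\chi$ be the set of marks. For an interval $J$, let $f_J$ be the average of $f$ when the configuration in $J$ is resampled from the pinning model with parameter $1-\epsilon$ and walls next to $J$. This is a function of $J$ and $\eta\setminus J$.

Given $\chi$, the configurations in the gaps of $\chi\cup\{0,L\}$ are independent and have exactly these laws. By (7.3) and Proposition 3,
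$$\mathbb E\sum_{J\text{ gap of }\chi}(f-f_J)^2\le C\tau(\epsilon^{-1/\rho})\,\mathcal E(f)\le(\log m)^C\tau(\ell)\,\mathcal E(f).\tag{8.2}$$

We claim that, outside an event of probability $m^{-8}$,

(a) every $J_j$ contains at most $1/\epsilon$ particles;

(b) every gap of $\chi$ contains at most $C(\log m)^5$ occupied boxes.

By (7.1) and reflection, it suffices to check the corresponding bounds on one half of the system, under $\mathbf P^1$. At most $m+1$ rounds are involved. By (R1) and (R2), the following hold outside an event of probability $m^{-9}$:

- any $C\log m$ consecutive rounds test a selected box;
- every round has at most $C\ell^\rho\log m$ points;
- any $C(\log m)^5$ consecutive rounds contain a mark.

An interval $J_j$ contains at most $d$ selected boxes, and hence at most $C\ell^\rho(\log m)^3$ particles. This gives (a), and the third property gives (b).

Let $\tilde J_j$ be the gap of $(\chi\setminus J_j)\cup\{0,L\}$ that contains $J_j$. Then $f_{\tilde J_j}$ is a function of $\zeta$, of $\eta\setminus J_j$, and of the coins outside $J_j$. Since conditional expectation minimizes the mean square error,
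$$\mathbb E[(f-h_j)^2\mid\zeta]\le\mathbb E[(f-f_{\tilde J_j})^2\mid\zeta].$$
Condition on everything except the coins in $J_j$. If (a) holds, then $\chi\cap J_j=\emptyset$ with probability at least $c$. Therefore
$$\mathbb E\sum_j(f-h_j)^2\le C\,\mathbb E\sum_j\mathbf 1_{\chi\cap J_j=\emptyset}\,(f-f_{\tilde J_j})^2+Cm^{-7}.$$
When $\chi\cap J_j=\emptyset$, the interval $\tilde J_j$ is a gap of $\chi$. Since $J_j\supset B_{i_j}$ for $j\le k$, property (b) implies that each gap occurs at most $C(\log m)^5$ times in this sum. The failure of (b) costs at most $Cm^{-7}$. Now (8.1) and (8.2) finish the proof. ∎

**8.2. Matching two systems.**

**Lemma 9.** *Fix $m$ and use $\psi=\phi_\ell$ in the system $(K,\ell)$. There is a function $\psi'$ for the system $(K',\ell')$ such that, as $\ell,\ell'\to\infty$, the laws of $\zeta^q$ in the two systems differ by $o(1)$ in total variation, uniformly in $q\le1$. Moreover $\beta'(\psi')\ge c-o(1)$, with $c$ independent of $m$.*

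*Proof.* Split the system into $3m$ consecutive cells of $\ell$ sites, so that every third cell is a box $B_i$. With probability tending to one, the first and last cells are occupied, by (7.1). Also, with probability tending to one, no other cell contains exactly one particle, by Lemma 4(i) and $\beta(|w|=1)\le C\ell^{-\rho}$.

Number the occupied cells $0,\dots,k$. Record their first and last particles $X_j,Y_j$, omitting $X_0$ and $Y_k$. These data have probability
$$\frac{u(Y_0)\,K(X_1-Y_0)\,u(Y_1-X_1)\cdots K(X_k-Y_{k-1})\,u(L-X_k)}{u(L)}.$$
Replace each recorded position $x$ by $(x-V)/\ell$, with independent variables $V$ uniform on $[0,1]$. By (2.1) and (2.2), the resulting density converges almost everywhere. The constant $C_K$ cancels between $u$ and $K$, so the limit depends only on $\rho$ and $m$. Off the exceptional events above, the density is bounded by a constant times its limit, which is integrable by Fatou's lemma. So the rescaled data converge in total variation.

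For $x,y\in(0,1)$, let $M(x,y)$ be the conditional mean of $\phi_\ell$ under $\beta$, given that the first and last particles are at the sites $\lceil\ell x\rceil$ and $\lceil\ell y\rceil$ of the box. Set $M=0$ if this is impossible. For nonempty $w$, define $\psi'(w)$ as the mean of $M$ at the randomly rescaled first and last points of $w$ in the box of $\ell'$ sites.

In both systems, $\zeta^q$ can be obtained from the rescaled data by including each occupied box independently with probability $qM$. This proves the first assertion.

For the second, the same argument shows that the rescaled density of $(X,Y)$ under $\beta$ or $\beta'$ converges in $L^1$ to a positive multiple of $x^{-\rho}(y-x)^{\rho-1}(1-y)^{-\rho}$. Hence $\beta'(\psi')\ge c\beta(\phi_\ell)-o(1)$. ∎

**8.3. Proof of Proposition 4.** In the system $(K',\ell')$, let $f$ be the function $\phi'_{m\ell'}$ applied to the middle third. By Lemma 4(ii), ${\rm Var}(f)\ge c$ and $\mathcal E'(f)\le C/\tau'(m\ell')$. Put
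$$\varepsilon=(\log m)^C\,\tau'(\ell')/\tau'(m\ell').$$
By Proposition 3, $m^{-2}\le\varepsilon\le m^{-\rho}$ for large $m$.

Apply Lemma 8 to the function $\psi'$ of Lemma 9, and then Lemma 6 with $q_0=1/4$. We obtain $q\in[1/4,1/2]$ and a function $G$ on the subsets of $\{0,\dots,m-1\}$, with values in $[0,1]$, such that
$$\mathbb E\,\Gamma G(\zeta^q)\le C\varepsilon,\qquad{\rm Var}\,G(\zeta^q)\ge c.\tag{8.3}$$
Since $\Gamma G\le m$, Lemma 9 shows that (8.3) also holds in the system $(K,\ell)$ with $\psi=\phi_\ell$, once $\ell$ and $\ell'$ are large enough.

In that system define $F(\eta)=\mathbb E[G(\zeta^q)\mid\eta]$, and write $\nabla_iG=G(\zeta^q\cup\{i\})-G(\zeta^q\setminus\{i\})$. The Efron–Stein inequality gives
$$\mathbb E\,{\rm Var}(G\mid\eta)\le\sum_i\mathbb E[q\phi^i(\nabla_iG)^2]=\mathbb E\,\Gamma G\le C\varepsilon.$$
Hence ${\rm Var}(F)\ge c$.

Removing a particle from $B_i$ changes $F$ by $q\,\mathbb E[\nabla_iG\mid\eta]$ times the change in $\phi^i$. Removing a particle outside the boxes does not change $F$. The law of $\nabla_iG$ given $\eta$ depends only on $\eta\setminus\hat B_i$. So (5.6) applies and gives
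$$\mathcal E(F)\le\sum_i\mathbb E\big[\Gamma\phi^i\,(\nabla_iG)^2\big]\le\frac C{\tau(\ell)}\sum_i\mathbb E\big[\phi^i(\nabla_iG)^2\big]\le\frac{C\varepsilon}{\tau(\ell)}.$$
By (7.3) and Proposition 3, $\tau(m\ell)\asymp T_{\rm rel}(3m\ell+1,1)\ge c\tau(\ell)/\varepsilon$. ∎

**8.4. The exponent.** Let $z_m^-$ and $z_m^+$ be the lower and upper limits, as $\ell\to\infty$, of
$$\frac{\log(\tau(m\ell)/\tau(\ell))}{\log m}.$$
Telescope along the powers of $m$, and interpolate between them with Proposition 3. This shows that every limit point of $\log\tau(n)/\log n$ lies in $[z_m^-,z_m^+]$. Proposition 4 with $K'=K$ gives
$$z_m^+-z_m^-\le C\,\frac{\log\log m}{\log m}.$$
So $\log\tau(n)/\log n$ has a limit $z$. Proposition 4 with general $K'$, applied in both directions, shows that $z$ depends only on $\rho$. Proposition 3 gives $\rho<z<2\rho$. In view of (7.3), this proves all the statements about $T_{\rm rel}$ in Theorems 1 and 2.

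## 9. Mixing time and survival probability

**9.1. Mixing time.** Let $\lambda\le1$ or $L\le\xi$. For $0<x<n\le L$, Lemma 1 gives $\pi_n^\lambda(x\in\eta)\ge cL^{-4}$ and $\pi_L^\lambda(\emptyset)\ge cL^{-2}$. Also $T_{\rm rel}(n,\lambda)\le CT_{\rm rel}(L,\lambda)$ by (7.3) and (5.1).

Set $t_0=C(\log L)T_{\rm rel}(L,\lambda)$. On any interval of length at most $L$, an initial law with density at most $CL^4$ is within $L^{-7}$ of equilibrium after time $t_0$. This applies in particular to the chain started from $\emptyset$.

Now start from the full configuration. In stage $k=1,\dots,\lceil\log_2L\rceil$, run the dynamics for time $t_0$ with the particles at the multiples of $2^k$ frozen. By monotonicity, this process dominates the true one. In each stage the intervals between frozen particles evolve independently. Up to the errors from earlier stages, each of them starts from its equilibrium conditioned on at most one site being occupied. So the final law is within $L^{-5}$ of $\pi$.

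It follows that at time $t_0\lceil\log_2L\rceil$ the mean particle numbers of the chains started from the full and empty configurations differ by at most $2L^{-4}$. Under the monotone coupling, all initial conditions have then coalesced with probability at least $1-2L^{-4}$. This completes the proofs of Theorems 1 and 2. ∎

**9.2. Proof of Theorem 3.** Modulo translations, the finite system is reversible on nonempty sets for the weights $\lambda^{|\eta|}K(\eta)$. Let $\eta_j$ consist of the first $j$ points, including the origin, of the renewal process with step law $K$. For a translation invariant function $\Phi$, write $a_j=\mathbb E\Phi(\eta_j)$ and $e_j=\mathbb E\Gamma\Phi(\eta_j)$.

Let $\sigma_n$ be the probability of reaching $n$ particles from one, so that $\sigma_n\downarrow\sigma$. The Dirichlet principle, used for this purpose in [9], states that
$$\lambda\sigma_n=\min\Big\{\sum_{j\le n}\lambda^je_j:\ \Phi(\emptyset)=0,\ \Phi(\eta)=1\text{ for }|\eta|\ge n\Big\}.\tag{9.1}$$

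*Lower bound.* Let $\Phi$ be the minimizer, and let $n_1=\lceil\log(1/\theta)/\log\lambda\rceil$. Since $|a_j-a_{j-1}|\le e_j^{1/2}$, Cauchy–Schwarz gives $a_1^2\le C\sigma_n$, and $(1-a_j)^2\le C\sigma_n$ for $j\ge n_1$.

Let $N_k$ be geometric on $\{1,2,\dots\}$ with mean $2^k$. For $k\geq1$, apply (6.3) with parameter $1-2^{-k}$ to $\Phi(\eta\cup\{0\})$. This gives
$${\rm Var}(a_{N_k})\le C\,2^{-k}\tau(2^{k/\rho})\,\sigma_n.$$
The law of $N_{k-1}$ is at most twice that of $N_k$. Hence $(\mathbb Ea_{N_k}-\mathbb Ea_{N_{k-1}})^2\le2\,{\rm Var}(a_{N_k})$.

Sum these increments up to the first $k$ with $2^k\ge n_1$. For that $k$ we have $N_k\ge n_1$ with probability at least $1/e$. Using (5.1), we obtain
$$1\le C(\log n_1)^2\,n_1^{-1}\,\tau(n_1^{1/\rho})\,\sigma_n.$$
Letting $n\to\infty$ gives $\sigma\ge\theta^{z/\rho-1+o(1)}$.

*Upper bound.* Take $n=\lfloor1/\theta\rfloor$, so that $\lambda^j\le e$ in (9.1). Let $\ell=\lfloor(n/\log^3n)^{1/\rho}\rfloor$. For $|\eta|\le n$ and a small constant $c_1>0$, put
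$$\Phi_1=\min\Big(1,\ c_1^{-1}\sum_i\phi^i\Big),\qquad\Phi_2=(2|\eta|/n-1)_+.$$
Let $\Phi$ be the average of $1-(1-\Phi_1)(1-\Phi_2)$ over the $3\ell$ translations of the tiling. It is admissible in (9.1). Before averaging,
$$\Gamma\big[(1-\Phi_1)(1-\Phi_2)\big]\le C\sum_i\Gamma\phi^i+\frac Cn\,\mathbf 1\{\Phi_1<1,\ |\eta|>n/2\}.$$

By (R1) and (R2), with probability at least $1-C/n$ the first $C\log n$ rounds have at most $n/2$ points and test a box with $\phi^i\ge c_1$. So the second term contributes at most $C/n$ to (9.1).

For the first term, the sum over translations and over $i$ can be rewritten as a sum over all $\eta\subset\mathbb Z$ with one fixed box $B$. The sets with $|\eta|\le n$ and $\eta\cap B=w$ have total $K$-weight at most
$$\big(1+n\bar K(X-p)\big)K(w)\big(1+n\bar K(p'-Y)\big)\le Cn^2\ell^{1-\rho}\beta(w).$$
Dividing by $3\ell$ and using $z<2\rho$, we conclude that
$$\sigma\le\sigma_n\le\frac{Cn^2}{\ell^\rho\tau(\ell)}+\frac Cn=\theta^{z/\rho-1+o(1)}.$$

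*Monotonicity in $\rho$.* This is a comparison through (9.1), in the spirit of [13]. Let $K_\rho$ have generating function $1-(1-s)^\rho$. It satisfies (2.1), with $\mu_0(dx)\propto x^{-\rho}(1-x)^\rho dx$.

For $\alpha\in(0,1)$, let $T:\mathbb Z\to\mathbb Z$ be a two-sided random walk with step law $K_\alpha$. It maps a set with independent $K_\rho$-spacings to a set with independent $K_{\alpha\rho}$-spacings. If $\Phi$ is admissible in (9.1), so is $\eta\mapsto\mathbb E\Phi(T\eta)$. By Jensen's inequality, the energy of the latter for $K_\rho$ is at most the energy of $\Phi$ for $K_{\alpha\rho}$. So the survival probability for $K_\rho$ is at most that for $K_{\alpha\rho}$, and $z(\rho)/\rho\ge z(\alpha\rho)/(\alpha\rho)$. ∎

## Appendix A. Renewal estimates

*Proof of Lemma 1.* On $L^2(\mu_0)$, let $Q$ be multiplication by $x$, and let $Pf=\langle1,f\rangle1$. Then $K(n)=\langle1,Q^{n-1}1\rangle$, and expanding the power gives
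$$u_\lambda(n)=\lambda\langle1,(Q+\lambda P)^{n-1}1\rangle.$$
The operator $Q+\lambda P$ is nonnegative. Its only possible spectrum above $1$ is an eigenvalue $x$ with $\lambda\sum K(n)x^{-n}=1$. The spectral theorem gives $\mu_\lambda$. In particular, $\tilde u(n)=e^{-\gamma n}u_\lambda(n)$ is non-increasing.

Let $\lambda\le1$. The upper bound follows from $u_\lambda\le u$ and from (2.3), which gives $u_\lambda\le C\theta^{-2}K$. For the lower bound, suppose first that $n\ge A\xi$ with $A$ large. Then $K^{*k}(n)\ge kK(n)/2$ for $k\le1/\theta$, so $u_\lambda(n)\ge c\theta^{-2}K(n)$. If $n\le A\xi$, Jensen's inequality and $\pi_n^1(|\eta|)\le Cn^\rho$ give
$$u_\lambda(n)=u(n)\,\pi_n^1(\lambda^{|\eta|+1})\ge cu(n).$$

Let $\lambda>1$. Since $\sum K(n)(1-e^{-\gamma n})\asymp\gamma^\rho$, we have $\gamma\asymp1/\xi$. The sequence $\tilde u$ is the renewal sequence of the probability $\tilde K(j)=\lambda e^{-\gamma j}K(j)$, whose mean is of order $\xi^{1-\rho}$. Hence $\tilde u(n)\ge\tilde u(\infty)\asymp\xi^{\rho-1}$, and also $\tilde u(n)\ge e^{-\gamma n}u(n)$. For $n\le\max(1,\xi)$,
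$$n\tilde u(n)\le e\sum_j\tilde u(j)e^{-j/n}=\frac e{\sum_j\tilde K(j)(1-e^{-j/n})}\le Cn^\rho.$$
Monotonicity of $\tilde u$ gives the upper bound for larger $n$. ∎

*Proof of Lemma 4.* We use $u_\lambda(n)\asymp(1+n)^{\rho-1}$ for $n\le C\ell$. Let $a\le p-\ell$ be the last particle or wall before $\hat B$. The probability in (i) is proportional to $H(X)\lambda^{|w|}K(w)H'(Y)$, where
$$H(X)=K(X-a)+\sum_{p-\ell<g\le p}h(g)K(X-g),\qquad h(g)=\lambda\sum_{p-\ell<v\le g}K(v-a)u_\lambda(g-v),$$
and $H'$ is defined symmetrically.

Put $k=\sum_{p-\ell<v\le p}K(v-a)$. Since $K$ is decreasing, $K(v-a)\le Ck/\ell$ for $v>p-3\ell/4$. It follows that $h(g)\asymp k\ell^{\rho-1}$ for $g>p-\ell/2$. These $g$ contribute to $H(X)$ a quantity of order $k\ell^{\rho-1}\bar K(X-p)\ge ck/\ell$. The remaining terms contribute $O(k/\ell)$, because $\sum_gh(g)\le Ck\ell^\rho$. Thus $H(X)\asymp k\ell^{\rho-1}\bar K(X-p)$. This proves (i), where $\kappa\le C$ because $\beta^\lambda(1)\asymp1$.

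In (ii) we have $k\asymp1$, and the normalization is $u_\lambda(3\ell+1)\asymp\ell^{\rho-1}$. So $\kappa\asymp1$. Summing over the endpoints of a gap that covers $B$, the box is empty with probability at least $c\,\ell^{2\rho}\ell^{-1-\rho}/\ell^{\rho-1}=c$.

In (iii) the probability equals
$$\sum_{0\le g\le p}u_\lambda(g)K(X-g)\cdot\lambda^{|w|}K(w)\cdot\big(\theta+\lambda\bar K(p'-Y)\big).$$
The first factor is of order $\ell^{\rho-1}\bar K(X-p)$ as above, and $\theta\le C\ell^{-\rho}$. ∎

## Appendix B. Proof of Lemma 7

Let $g_1,g_2,\dots$ be the spacings, and let $R_s=\tilde K^{*s}/\tilde K$. Then $\mathbb ER_s(g_1)=1$ and $0\le R_s\le C_0s$. Write $\partial_iG(\omega)$ for $G(\omega)$ minus the value of $G$ after deletion of the $i$-th point. The symbol $O_N$ denotes any quantity bounded in absolute value by $C_N(\sum_{j\le n}e_j)^{1/2}$. Put $n_1=2^{N+1}$. Since $|a_j-a_{j-1}|\le e_j^{1/2}$, we may assume $n>2n_1$.

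Fix $r\in\{1,2,4,\dots,2^{N-1}\}$ and $d\in[r,2r)$. For $n_1\le j\le n$ and $1\le s\le r+1$, let
$$b_j^s=\mathbb E[R_s(g_{j-d})\,G(\omega_j)].$$
This is the mean of $G$ when the $(j-d)$-th spacing has law $\tilde K^{*s}$. In particular $b_j^1=a_j$. Merging this spacing with the preceding one gives
$$b_j^s-b_{j-1}^{s+1}=\mathbb E[R_s(g_{j-d})\,\partial_{j-d-1}G(\omega_j)].\tag{B.1}$$
Since $g_{j-d}$ is independent of $\omega_{j-d-1}$, we also have
$$b_j^s-a_j=\sum_{i=j-d}^j\mathbb E[(R_s(g_{j-d})-1)\,\partial_iG(\omega_i)].\tag{B.2}$$

Sum (B.1) over $1\le s\le r$ and $n_1<j\le n$. The left side becomes
$$\sum_{s=1}^r(b_n^s-b_{n_1}^s)-\sum_{j=n_1}^{n-1}(b_j^{r+1}-a_j).$$
By (B.2), the first sum equals $r(a_n-a_0)+O_N$. Again by (B.2), after reindexing, the second equals
$$\sum_{j=n_1+1}^n\mathbb E\Big[\sum_{l=0}^d\big(R_{r+1}(g_{j-l})-1\big)\,\partial_jG(\omega_j)\Big]+O_N.$$
Divide by $r^2$ and sum over $d\in[r,2r)$ to obtain
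$$a_n-a_0=O_N+\sum_{j=n_1+1}^n\mathbb E\Big[V_{r,j}\,\partial_jG(\omega_j)+\sum_{d=r}^{2r-1}Z_r(g_{j-d})\,\partial_{j-d-1}G(\omega_j)\Big].\tag{B.3}$$
Here $Z_r=r^{-2}\sum_{s\le r}R_s$, and
$$V_{r,j}=\sum_{0\le l<2r}c_{r,l}\big(R_{r+1}(g_{j-l})-1\big)$$
for certain constants $0\le c_{r,l}\le1/r$.

We have $Z_r\le C$ and $\mathbb EZ_r=1/r$, so $\sum_d\mathbb EZ_r(g_{j-d})^2\le C$. For $r\le r'$ we have $|{\rm Cov}(R_{r+1},R_{r'+1})|\le Cr$, and hence $|\mathbb EV_{r,j}V_{r',j}|\le Cr/r'$.

Now average (B.3) over the $N$ values of $r$. The ranges of $d$ for different $r$ are disjoint. So, for each $j$, the second moments of the coefficients of the gradients $\partial_iG(\omega_j)$ add up to at most $C/N$. By Cauchy–Schwarz,
$$|a_n-a_0|\le|O_N|+\sum_{j\le n}(Ce_j/N)^{1/2},$$
and a second application of Cauchy–Schwarz proves the lemma. ∎

## References

[1] M. T. Barlow and R. F. Bass, *On the resistance of the Sierpiński carpet*, Proc. Roy. Soc. London Ser. A 431 (1990).

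[2] C. Bernardin and F. L. Toninelli, *A one-dimensional coagulation-fragmentation process with a dynamical phase transition*, Stochastic Process. Appl. 122 (2012); arXiv:1107.3227.

[3] D. Chen, J. Liu and F. Zhang, *The reversible nearest particle system on a finite interval*, Bernoulli 12 (2006), 101–111.

[4] X. Chen, W. Feng, Y. Yin and X. Zhang, *Rapid mixing of Glauber dynamics via spectral independence for all degrees*, FOCS 2021.

[5] Y. Chen and R. Eldan, *Localization schemes: a framework for proving mixing bounds for Markov chains*, FOCS 2022.

[6] R. A. Doney, *One-sided local large deviation and renewal theorems in the case of infinite mean*, Probab. Theory Related Fields 107 (1997), 451–465.

[7] P. J. Fitzsimmons, B. Fristedt and L. A. Shepp, *The set of real numbers left uncovered by random covering intervals*, Z. Wahrsch. Verw. Gebiete 70 (1985).

[8] G. Giacomin, *Random Polymer Models*, Imperial College Press, 2007.

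[9] D. Griffeath and T. M. Liggett, *Critical phenomena for Spitzer's reversible nearest particle systems*, Ann. Probab. 10 (1982), 881–895.

[10] P. C. Hohenberg and B. I. Halperin, *Theory of dynamic critical phenomena*, Rev. Modern Phys. 49 (1977).

[11] S. Kusuoka and X. Y. Zhou, *Dirichlet forms on fractals: Poincaré constant and resistance*, Probab. Theory Related Fields 93 (1992).

[12] T. M. Liggett, *Interacting Particle Systems*, Springer, 1985.

[13] T. M. Liggett, *Applications of the Dirichlet principle to finite reversible nearest particle systems*, Probab. Theory Related Fields 74 (1987).

[14] T. M. Liggett, *Exponential $L_2$ convergence of attractive reversible nearest particle systems*, Ann. Probab. 17 (1989), 403–432.

[15] T. M. Liggett, *$L_2$ rates of convergence for attractive reversible nearest particle systems: the critical case*, Ann. Probab. 19 (1991), 935–959.

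[16] T. Mountford, *A convergence result for critical reversible nearest particle systems*, Ann. Probab. 30 (2002), 1–61.

[17] T. Mountford and T. Sweet, *Finite approximations to the critical reversible nearest particle system*, Ann. Probab. 26 (1998), 1751–1780.

[18] F. Spitzer, *Stochastic time evolution of one dimensional infinite particle systems*, Bull. Amer. Math. Soc. 83 (1977).
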